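# Crossing changes and the Blanchfield pairing: a proof by Seifert matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodzik and Friedl proved that if $n$ crossing changes turn a knot into a knot with Alexander polynomial one, then its Blanchfield pairing is presented by a hermitian $n\times n$ matrix whose value at $t=1$ records the signs of the changes. Their proof uses topological 4-manifolds. We write down such a matrix in closed form and verify it by a few matrix multiplications.

## 1. Introduction

Knots are oriented and lie in $S^3$. Let $\Lambda=\mathbb Z[t^{\pm1}]$, with the involution $\bar t=t^{-1}$, and write $B^*=\bar B^T$. For an $m\times m$ matrix $B$ over $\Lambda$, put $\operatorname{coker}B=\Lambda^m/B\Lambda^m$. A hermitian matrix $A=A^*$ with $\det A\neq0$ defines a pairing
$$\lambda(A)\colon \operatorname{coker}A\times\operatorname{coker}A\to\mathbb Q(t)/\Lambda,\qquad (a,b)\mapsto a^*A^{-1}b .$$
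We write $\lambda(K)$ for the Blanchfield pairing of a knot $K$. A *positive* crossing change turns a negative crossing into a positive one, and a *negative* crossing change does the reverse.

**Theorem** (Borodzik–Friedl [BF1, Theorem 1.1]). *Suppose that $u_+$ positive and $u_-$ negative crossing changes turn $K$ into a knot $J$ with $\Delta_J=1$. Then there is a hermitian matrix $A(t)$ over $\Lambda$, of size $n=u_++u_-$, such that*

1. *$\lambda(A)\cong\lambda(K)$;*
2. *$A(1)$ is diagonal, with $u_+$ diagonal entries equal to $-1$ and $u_-$ equal to $1$.*

*In particular, $u_a(K)\ge n(K)$.*

Here $u_a(K)$ is the least number of crossing changes that turn $K$ into a knot with Alexander polynomial one. The invariant $n(K)$ is the least size of a hermitian matrix $A$ such that $\lambda(A)\cong\lambda(K)$ and $A(1)$ is congruent over $\mathbb Z$ to a diagonal matrix with diagonal entries $\pm1$.

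### Previous work

The case $n=1$ is due to Murakami [Mu] and Fogel [Fo], and was known to Rickard. Chen [Ch] gives a related Seifert matrix computation for a single crossing change.

The proof of the general case in [BF1] attaches 2-handles to the exterior of a slice disc for $J$, which exists by Freedman's theorem. It shows that the second homology of the resulting 4-manifold is free over $\Lambda$, using the universal coefficient spectral sequence and a criterion of Kawauchi. It then compares the equivariant intersection form with the Blanchfield pairing of the boundary. The authors remark, without details, that Freedman's theorem is not necessary but simplifies the algebra. The extensions in [In, Bo, FKS] are also four-dimensional.

When $J$ is the unknot, two other methods are available. One describes $K$ by surgery and computes the homology and the pairing of the surgered infinite cyclic cover from an equivariant linking matrix. This goes back to Levine and Rolfsen; see [GK, Mo]. The other uses intersection data of immersed discs in the 4-ball [COP].

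The reverse inequality $u_a(K)\le n(K)$ is a separate theorem [BF2], which we do not address. See [BP] for recent applications of both inequalities.

### What is new

We prove the full theorem, including the signs, directly from Seifert matrices. The knots $K$ and $J$ have Seifert matrices $V$ and $W=V+XDX^T$, where $D$ is the diagonal matrix required in part 2. We show that
$$\boxed{\,A=D-(t-1)\,X^T(tW-W^T)^{-1}X\,}$$
works, and that the isometry is multiplication by the integer matrix $XD$.

The proof uses no 4-manifolds, surgery or homological algebra, and no lemma of [BF1]. The effect of a crossing change on a Seifert matrix is well known (see [Mu] and [FL, §5]), and the algebra is a form of Woodbury's identity for the inverse of a modified matrix [Wo]. To my knowledge, the formula for $A$ and the resulting proof are new.

### The classical input

Let $f_1,\dots,f_{2g}$ be curves forming a basis for the first homology of a Seifert surface of $K$. Let $V_{jk}=\operatorname{lk}(f_j,f_k^+)$ be the Seifert matrix, and put $M=tV-V^T$. Then $\det M=t^g\Delta_K(t)\ne0$, and $\lambda(K)$ is isometric to
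$$\operatorname{coker}M\times\operatorname{coker}M\to\mathbb Q(t)/\Lambda,\qquad (a,b)\mapsto a^*(t-1)M^{-1}b. \tag{1}$$
This is the standard formula of Kearton [Ke, §8] and Levine [Le, Proposition 14.3]; see also [FP, Theorem 1.3]. It does not involve crossing changes. For completeness, the appendix recalls its short derivation.

The overall sign of $\lambda(K)$ is a convention, and ours is that of the formula displayed in [BF1, §2.2]. With the opposite convention, used for example in [FP], one replaces $A$ by $-A$.

## 2. Proof of the theorem

Let $\varepsilon_i=\pm1$ be the sign of the $i$-th changed crossing before it is changed, and put $D=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_n)$. Then $D$ has $u_+$ diagonal entries $-1$ and $u_-$ diagonal entries $1$, and $D^2=I$.

**Lemma.** *The knots $K$ and $J$ have Seifert matrices $V$ and $W$, of the same size $2g$, such that $W=V+XDX^T$ for some integer $2g\times n$ matrix $X$.*

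*Proof.* As usual, we may make all the changes in one diagram [Ad, §3.1]. (Each change takes place near an arc joining two strands. Carry these arcs along the later isotopies, keeping them away from the later changes by general position. At the end, shrink them to short vertical segments, dragging the knot along, and project.)

Apply Seifert's algorithm to the diagram before and after the changes. The two surfaces agree except in the $n$ bands at the changed crossings. In each of these bands the half twist is reversed, so a full twist is inserted. Let $s_i=1$ if the twist in the $i$-th band is right-handed, and $s_i=-1$ otherwise.

Two strands passing through this twist acquire two crossings. These have sign $s_i$ if the strands run along the band in the same direction, and sign $-s_i$ otherwise. The two edges of the band run in opposite directions, and their signed crossing count changes from $\varepsilon_i$ to $-\varepsilon_i$. Hence $s_i=\varepsilon_i$.

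Use corresponding basis curves $f_1,\dots,f_{2g}$ on the two surfaces. Choose a direction along the $i$-th band, and let $X_{ji}$ be the algebraic number of times that $f_j$ runs through it. The $i$-th twist adds $2\varepsilon_iX_{ji}X_{ki}$ to the signed count of crossings between $f_j$ and $f_k^+$. The linking number is half of this count, so $W_{jk}=V_{jk}+\sum_i\varepsilon_iX_{ji}X_{ki}$. ∎

*Proof of the theorem.* Put $M=tV-V^T$, $N=tW-W^T$ and $P=XD$. Since $XDX^T$ is symmetric, the lemma gives
$$N=M+(t-1)PX^T. \tag{2}$$
Since $\det N=t^g\Delta_J=t^g$, the matrix $N$ is invertible over $\Lambda$. Therefore
$$A=D-(t-1)X^TN^{-1}X$$
is an $n\times n$ matrix over $\Lambda$ with $A(1)=D$. This proves part 2 and shows that $\det A\neq0$. The matrix $A$ is hermitian because $N^*=-t^{-1}N$ and $\overline{t-1}=-t^{-1}(t-1)$.

By (2) and $PD=X$,
$$PA=X-(N-M)N^{-1}X=MN^{-1}X. \tag{3}$$
So multiplication by $P$ induces a homomorphism $\varphi\colon\operatorname{coker}A\to\operatorname{coker}M$. We check that it is an isometry from $\lambda(A)$ to the pairing (1).

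*It preserves the pairings.* By (3) and $P^*=DX^T$,
$$P^*(t-1)M^{-1}PA=D\,(t-1)X^TN^{-1}X=D(D-A)=I-DA .$$
Hence $P^*(t-1)M^{-1}P=A^{-1}-D$. As $D$ is an integer matrix, for all $a,b\in\Lambda^n$ we have
$$(Pa)^*(t-1)M^{-1}(Pb)\equiv a^*A^{-1}b \pmod\Lambda. \tag{4}$$

*It is injective.* If $Pb\in M\Lambda^{2g}$, then (4) gives $a^*A^{-1}b\in\Lambda$ for every $a\in\Lambda^n$. So $A^{-1}b\in\Lambda^n$, that is, $b\in A\Lambda^n$.

*It is surjective.* By (2), $\Lambda^{2g}=N\Lambda^{2g}\subseteq M\Lambda^{2g}+P\Lambda^n$.

This proves part 1. Taking $n=u_a(K)$ gives $n(K)\le u_a(K)$. ∎

**Example.** Change one crossing in the standard diagram of the right-handed trefoil, so that $u_-=1$ and $D=(1)$. Then
$$V=\begin{pmatrix}-1&1\\0&-1\end{pmatrix},\qquad X=\begin{pmatrix}1\\0\end{pmatrix},\qquad N=\begin{pmatrix}0&t\\-1&1-t\end{pmatrix}.$$
Here $X^TN^{-1}X=(1-t)/t$, so $A=1+(t-1)^2/t=t-1+t^{-1}$. This is $\Delta_K$, and $A(1)=1$, as expected.

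## Appendix: the classical formula (1)

Nothing in this appendix is new. For a 1-cycle $a$ and a 2-chain $c$ in general position in the infinite cyclic cover of the knot exterior, put $\langle a,c\rangle=\sum_m(t^ma\cdot c)\,t^m$. With our sign convention, Blanchfield's definition [Bl] reads
$$\lambda(K)(a,b)=-\tfrac1p\langle a,c\rangle \bmod \Lambda,\qquad\text{where } \partial c=pb,\quad 0\ne p\in\Lambda .$$

Let $F$ be the Seifert surface, and let $Y$ be the knot exterior with $F\times(-1,1)$ removed. The cover consists of copies $t^mY$ joined by copies of $F\times[-1,1]$. The annulus $f_j\times[-1,1]$ has a lift $R_j$ with $\partial R_j=tf_j^+-f_j^-$.

By Alexander duality, $H_1(Y)$ has a basis of curves $e_k$ in the interior of $Y$ with $\operatorname{lk}(e_k,f_j)=\delta_{kj}$. By the definition of $V$, there are 2-chains $C_j^\pm$ in $Y$ with
$$\partial C_j^+=\sum_kV_{kj}e_k-f_j^+,\qquad \partial C_j^-=\sum_kV_{jk}e_k-f_j^- .$$
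The chain $c_j=tC_j^++R_j-C_j^-$ has boundary $\sum_kM_{kj}e_k$. By Mayer–Vietoris, the generators $e_k$ and these relations present the Alexander module, which is therefore $\operatorname{coker}M$ [Li, Theorem 6.5].

Let $e_i'$ be a parallel copy of $e_i$, and put $L_{ik}=\operatorname{lk}(e_i',e_k)\in\mathbb Z$. The translates of $e_i'$ miss $R_j$, and $e_i'\cdot C_j^\pm=\operatorname{lk}(e_i',\partial C_j^\pm)$. So the matrix with entries $\langle e_i',c_j\rangle$ is
$$t(LV-I)-(LV^T-I)=LM-(t-1)I .$$
Over $\mathbb Q(t)$, the cycle $e_k$ bounds $\sum_j(M^{-1})_{jk}c_j$. Hence the matrix with entries $\lambda(K)(e_i,e_k)$ is
$$-\bigl(LM-(t-1)I\bigr)M^{-1}\equiv(t-1)M^{-1}\pmod\Lambda,$$
which is (1). ∎
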